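# Interaction laws and global post-buckling of clamped cylindrical shells under torsion and axial load

Claude

*Autonomous unpublished manuscript*

## Abstract

The response of thin cylindrical shells to simultaneous torsion and axial load is known mainly from computations for individual geometries. Here we prove general asymptotic laws for the clamped Donnell shell without prescribing the buckling pattern. The critical torque is proportional to $(P_{cr0}-P)^{3/4}$, where $P_{cr0}$ is the classical compressive buckling load. The dimensionless prefactor stays between 2 and 2.7 from strong tension to nearly critical compression. Near pure compression, the critical load, wavenumber and stripe angle are found in closed form, and a shear-to-axial stress ratio much larger than $(h/R)^{3/2}$ already eliminates the diamond pattern. Under pure torsion, buckled states minimize the energy at a vanishing fraction of the critical torque as $h/R\to0$. This fraction stays bounded away from zero exactly when the relative preload is tensile. Under strong pre-tension, the whole torque–twist relation of the energy minimizers converges to one continuous increasing curve, whose initial part is given by elliptic integrals.

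## 1. Introduction

Torsional buckling of a cylinder of length $L$, radius $R$ and thickness $h$ is a classical problem (Donnell, 1935; Yamaki, 1984). Its interaction with axial load is usually described by approximate linear or parabolic rules (Batdorf et al., 1947; Weingarten et al., 1968). Formal thin-shell approximations are developed by Tovstik and Smirnov (2001). Grabovsky and Harutyunyan (2016) proved in three-dimensional elasticity that a twisting component of the load changes the order of the buckling stress from $h/R$ to $(h/R)^{5/4}$. Beyond buckling, Budiansky (1967) computed the initial path under pure torsion, and Hunt and Ario (2005) studied folded states. Dong et al. (2023) described the geometry of a taut twisted cylinder without bending stiffness. Rigorous energy bounds are available for axial compression (Tobasco, 2018).

The closest work is that of Lu et al. (2025), who combined experiments with Galerkin and finite element calculations for $200\le R/h\le500$ and $0.75\le L/R\le4$. They found that very little shear turns the critical diamond pattern into a diagonal one. They also found that pre-tension stabilizes the post-buckling path, whereas pre-compression promotes snapping. Their calculations leave open the general laws behind these observations. They also follow individual branches, and so do not identify the states of least energy.

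We address both questions by matching or comparing lower bounds, valid for every admissible displacement, with explicit constructions. Theorems 1 and 2 give the critical loads with sharp constants. Theorems 3 and 4 concern global energy minimizers and have, to our knowledge, no earlier counterpart for torsion. Two tools are borrowed from the theory of wrinkled films: refinement of wrinkles in a cascade (Jin and Sternberg, 2001; Bella and Kohn, 2014), and convexity in the squared Fourier amplitudes (Bella, 2015; Bella and Marziani, 2023).

**Section 2** sets up the model and three lemmas. **Section 3** states, proves and discusses the results, and **Section 4** concludes. Two elementary calculations are placed in the **Appendix**.

## 2. Theoretical modeling

### 2.1. Nondimensionalization

The shell carries a dead axial force $P$, positive in compression, and a torque $T\ge0$. Let $D=Eh^3/[12(1-\nu^2)]$ and $h_*=h/\sqrt{12(1-\nu^2)}$, with $0\le\nu\le1/2$. We scale the coordinates by $L$, the inward deflection $w$ by $h_*$, and the in-plane displacements $u,v$ by $h_*^2/L$. The parameters are

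$$
\kappa=\frac{L^2}{Rh_*},\quad \omega=\frac LR,\quad p=\frac{PL^2}{2\pi RD},\quad s=\frac{TL^2}{2\pi R^2D}. \tag{1}
$$

The classical load $P_{cr0}=2\pi Eh^2/\sqrt{3(1-\nu^2)}$ corresponds to $p=2\kappa$. We write

$$
\Sigma=P/P_{cr0}<1,\qquad \mu=2\kappa-p=2\kappa(1-\Sigma),\qquad t=-p .
$$

Thus $\mu$ is the margin below the classical load and $t$ is the tension. The torque parameter of Lu et al. (2025) is $k_s=s/\pi^2$.

The domain is $0<x<1$, with period $2\pi/\omega$ in $y$. A mode with $N$ circumferential waves has frequency $\beta=N\omega$. Angle brackets denote the average over the shell, a bar the average over $y$, and $\|\cdot\|$ the $L^2$ norm in $x$. We write $A\lesssim B$ for $A=O(B)$, $A\asymp B$ when both $A\lesssim B$ and $B\lesssim A$ hold, and $A\ll B$ for $A/B\to0$.

### 2.2. Governing energy

Displacements are measured from the uniform membrane state. As in classical buckling theory, the clamps hold the radius of that state. This corresponds to clamping after the axial preload is applied, and is no restriction when $P=0$. The Donnell potential energy relative to that state is

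$$
\Pi=\tfrac12\big\langle(\nabla^2w)^2-pw_x^2+2sw_xw_y+\mathcal W\big\rangle,\qquad
\mathcal W=\frac{\varepsilon_x^2+2\nu\varepsilon_x\varepsilon_y+\varepsilon_y^2}{1-\nu^2}+\frac{\gamma^2}{2(1+\nu)}, \tag{2}
$$

$$
\varepsilon_x=u_x+\tfrac12w_x^2,\qquad \varepsilon_y=v_y-\kappa w+\tfrac12w_y^2,\qquad \gamma=u_y+v_x+w_xw_y .
$$

Admissible fields have $u,v\in H^1$ and $w\in H^2$, with $w=w_x=0$ at both ends. The displacements $u,v$ vanish at $x=0$ and are arbitrary constants at $x=1$.

Minimizing over the other two strain components shows that $\mathcal W\ge\varepsilon_y^2$. By isotropy, $\mathcal W$ is at least the square of the normal strain in any direction.

### 2.3. Critical buckling analysis

Consider $w=\operatorname{Re}[W(x)e^{-i\beta y}]$ with $\beta>0$ and $W\in H_0^2(0,1)$. Define

$$
H_\beta(W)=\|W''-\beta^2W\|^2-2\kappa\|W'\|^2+\min\int_0^1\mathcal W\,dx .
$$

Here $\mathcal W$ is evaluated as a Hermitian form on the linearized strain amplitudes. The minimum is over the amplitudes of $u,v$, which vanish at both ends. Extend all amplitudes by zero, and let $\hat W(k)$ be the unitary Fourier transform.

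**Lemma 1.** *We have*

$$
H_\beta(W)\ge\int q^2|\hat W|^2dk,\qquad q(k)=k^2+\beta^2-\frac{\kappa k^2}{k^2+\beta^2}. \tag{3}
$$

*Equality holds if $\hat W=(k^2+\beta^2)^2\hat\phi$ with $\phi\in C_c^\infty(0,1)$.*

*Proof.* The normal strain perpendicular to the wave vector $(k,-\beta)$ does not involve $u,v$. It equals $-\kappa k^2\hat W/(k^2+\beta^2)$, which gives (3).

For equality, put $\Phi=\phi e^{-i\beta y}$ and use the classical potential representation

$$
w=\nabla^4\Phi,\qquad u=\kappa(\nu\Phi_{xxx}-\Phi_{xyy}),\qquad v=\kappa\big(\Phi_{yyy}+(2+\nu)\Phi_{xxy}\big).
$$

These fields vanish near the ends. Their strains are those of the Airy function $-\kappa\Phi_{xx}$, so $\int\mathcal W=\int\kappa^2k^4(k^2+\beta^2)^2|\hat\phi|^2$. This attains the bound. ∎

For axisymmetric modes, $\mathcal W\ge\varepsilon_y^2$ gives the same bound with $q=k^2-\kappa$. They are unaffected by the torque and are stable for $\mu>0$. The second variation of $\Pi$ therefore first loses positivity at

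$$
s_{cr}=\min_{\beta\in\omega\mathbb N,\ W}\ \frac{H_\beta(W)+\mu\|W'\|^2}{2\beta\int k|\hat W|^2dk}, \tag{4}
$$

where only positive denominators are allowed. The minimum exists by compactness for each $\beta$, and the quotient diverges as $\beta\to\infty$.

For $\beta\le\sqrt\kappa/2$, write $\beta=\sqrt\kappa/(c+1/c)$ with $c\ge1$, and put $k_1=\beta/c$. Then

$$
q=(k-k_1)(k-c^2k_1)\left(1+\frac{\sqrt\kappa\,k}{k^2+\beta^2}\right), \tag{5}
$$

and the last factor equals 2 at $k_1$. These zeros lie on Koiter's (1945) circle. The next lemma measures the cost of confining such a wave between the clamps.

**Lemma 2.** *With $\lambda=\pi/(1+4/\beta)$,*

$$
\int q^2|\hat W|^2dk\ge\lambda^2\int\frac{q^2}{(k-k_1)^2}|\hat W|^2dk .
$$

*Proof.* Define $g\in H^1(\mathbb R)$ by $\hat g=q\hat W/(k-k_1)$. The multiplier is a cubic polynomial divided by $k^2+\beta^2$. Hence, on each side of $[0,1]$, $g$ is a multiple of $e^{-\beta|x|}$.

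Replace each exponential tail of $|g|$ by a linear ramp of length $2/\beta$. For a tail of height $g_0$, the Dirichlet integral remains $\beta g_0^2/2$, while the squared norm increases from $g_0^2/(2\beta)$ to $2g_0^2/(3\beta)$. Poincaré's inequality on an interval of length $1+4/\beta$ gives $\|g'-ik_1g\|\ge\||g|'\|\ge\lambda\|g\|$. ∎

### 2.4. Post-buckling analysis

The *Maxwell torque* is

$$
s_M=\inf\{s\ge0:\ \inf\Pi<0\}\le s_{cr}.
$$

Above it, the unbuckled state no longer has the least energy.

For $p\le0$, global minimizers exist. Indeed, let $M^2=\langle(\nabla^2w)^2+\mathcal W\rangle$. For a fixed shell, $\langle w_x^2\rangle\lesssim M^2$ and $\langle w_y^2\rangle=2\langle\varepsilon_y+\kappa w\rangle\lesssim M$. Thus $\Pi\ge M^2/2-O(M^{3/2})$. Korn's inequality and the compact embedding $H^2\subset W^{1,4}$ complete the direct method.

Varying $v$ by a multiple of $x$ shows that $\langle\gamma\rangle=0$ at equilibrium. The twisting angle in excess of that of the membrane state is therefore

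$$
\varphi=\omega^3\psi/\kappa^2,\qquad \psi=\langle v_x\rangle=-\langle w_xw_y\rangle. \tag{6}
$$

Our trial deflections are finite sums

$$
w=\bar w+f,\qquad f=\sum_jA_j(x)\cos\beta_j(y-\theta x),\qquad \bar w=\frac1{4\kappa}\sum_j\beta_j^2A_j^2, \tag{7}
$$

with real $A_j\in C_c^\infty(0,1)$ and distinct $\beta_j\in\omega\mathbb N$. A dot will denote differentiation of the amplitudes $A_j$ only. The operator $\partial_y^{-1}$ removes the circumferential mean and integrates the remaining harmonics.

**Lemma 3.** *For (7) there are admissible $u,v$ with $\varepsilon_y=\gamma=0$ and*

$$
\varepsilon_x=-(\kappa\theta^2+\bar w'')f+2\kappa\theta\,\partial_y^{-1}\dot f-\partial_y^{-2}\big(\kappa\ddot f+\ddot ff_{yy}-\dot f_y^2\big). \tag{8}
$$

*Moreover,*

$$
w_x=\bar w'+\dot f-\theta f_y,\qquad
\nabla^2w=\bar w''+\ddot f-2\theta\dot f_y+(1+\theta^2)f_{yy},\qquad
-\langle w_xw_y\rangle=2\kappa\theta\int_0^1\bar w\,dx . \tag{9}
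$$

*Proof.* Equation (9) follows by differentiation and orthogonality. By (7), $\kappa w-w_y^2/2$ has zero circumferential mean. Set

$$
v=\partial_y^{-1}\big(\kappa w-\tfrac12w_y^2\big)-\int_0^x\overline{w_xw_y},\qquad
u=-\partial_y^{-1}(v_x+w_xw_y)-\tfrac12\int_0^x\overline{w_x^2}.
$$

These fields are admissible and give $\varepsilon_y=\gamma=\bar\varepsilon_x=0$. The compatibility identity becomes $\partial_y^2\varepsilon_x=-\kappa w_{xx}-w_{xx}w_{yy}+w_{xy}^2$. Substituting (7) yields (8). ∎

## 3. Results and discussion

Limits below are taken along arbitrary sequences of shells and loads satisfying the stated conditions.

### 3.1. Buckling under compression with small torsion

Define

$$
s_*=\min_{c>0}\frac{\mu+4\pi^2(c^2-1)^2}{2c}. \tag{10}
$$

Differentiation gives a unique minimizer $c_*>1$, with

$$
\mu=4\pi^2(c_*^2-1)(3c_*^2+1),\qquad s_*=8\pi^2c_*(c_*^2-1). \tag{11}
$$

In particular, $c_*^4\asymp1+\mu$. Put $\beta_*=\sqrt\kappa/(c_*+1/c_*)$ and $N_*=\beta_*/\omega$.

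**Theorem 1.** *Suppose $\kappa^{-1}\ll\mu\ll\kappa$ and $\min(1,\mu)N_*\to\infty$. Then $s_{cr}/s_*\to1$. Every critical mode satisfies $N/N_*\to1$ and, for each $\delta>0$,*

$$
\frac1{\|W'\|^2}\int_{|\beta/k-c_*|<\delta c_*}k^2|\hat W|^2dk\to1 . \tag{12}
$$

*Proof. Upper bound.* Take $\beta=\omega\lfloor N_*\rfloor$, with $c,k_1$ as in (5). Since $c+1/c=(c_*+1/c_*)(1+O(1/N_*))$, the hypotheses give

$$
c/c_*\to1,\qquad (c^2-1)^2=(c_*^2-1)^2+o(\mu),\qquad k_1^{-2}\lesssim(1+\mu)/\kappa\ll\min(1,\mu).
$$

For real $A\in C_c^\infty(0,1)$, choose

$$
\hat W(k)=\left(\frac{k^2+\beta^2}{k_1^2+\beta^2}\right)^2\hat A(k-k_1).
$$

Equality holds in (3). For fixed $\xi=k-k_1$, the displayed prefactor tends to 1 and the last factor of (5) tends to 2. Both are uniformly bounded by polynomials in $|\xi|$. By dominated convergence, the quotient (4) equals

$$
\frac{\mu+4(c_*^2-1)^2\|A'\|^2/\|A\|^2+o(\mu)}{2c_*}.
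$$

Letting $A\to\sin\pi x$ in $H^1$ gives $s_{cr}\le(1+o(1))s_*$.

*Lower bound.* Now let $(\beta,W)$ be critical. Equation (4) and Poincaré's inequality give $\beta\ge\pi\mu/(2s_{cr})$. Since $s_*\le\mu/2$, the constant $\lambda$ stays away from zero.

For $k>0$, put $r=\beta/k$ and $X=\beta(r+1/r)/\sqrt\kappa$, so that $q/k=\sqrt\kappa(X-1/X)$. Let $\alpha=\sqrt{\mu/\kappa}\to0$ and

$$
G=\begin{cases}\alpha\kappa(X-1/X)^2+(1-\alpha)\lambda^2(cr-1)^2(1+1/X)^2,&\beta\le\sqrt\kappa/2,\\ \kappa(X-1/X)^2,&\beta>\sqrt\kappa/2.\end{cases}
$$

Lemmas 1 and 2 imply

$$
0\ge\int_0^\infty(G+\mu-2s_{cr}r)k^2|\hat W|^2dk+\mu\int_{-\infty}^0k^2|\hat W|^2dk . \tag{13}
$$

Set $\mathcal R=(G+\mu)/(2rs_*)$. We claim that, along any subsequence and for any choice of $k>0$,

$$
\mathcal R\le1+o(1)\quad\Longrightarrow\quad \mathcal R\to1,\quad r/c_*\to1,\quad \beta/\beta_*\to1. \tag{14}
$$

By (11), the premise gives

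$$
r\ge(1-o(1))\frac{3c_*^2+1}{4c_*}\ge(1-o(1))\max\Big(1,\frac{3c_*}4\Big),\qquad G\lesssim\frac{\mu r}{c_*}. \tag{15}
$$

Suppose first that $\beta>\sqrt\kappa/2$. Then $X\ge(r+1/r)/2$, so $\kappa(X-1/X)^2\lesssim\mu X$. Hence $X\to1$, $r\to1$ and $\beta/\sqrt\kappa\to1/2$. By (15), $c_*\to1$, and (14) follows.

Suppose next that $\beta\le\sqrt\kappa/2$, so that $X=(r+1/r)/(c+1/c)$. If $r/c_*\to\infty$ along a subsequence, the second term of $G$ gives $c^2\lesssim c_*^3/r\ll c_*^2$. Then $X\ge r/c_*$ eventually, and the first term gives $\alpha\kappa\,r/c_*\lesssim\mu$. This is impossible because $\alpha\kappa\gg\mu$.

Thus $r\asymp c_*$ and $G\lesssim\mu$. It follows that $X\to1$, and then $c/r\to1$ because $c,r\ge1-o(1)$. Also $\beta\asymp\sqrt\kappa/c_*\to\infty$, so $\lambda\to\pi$. Consequently

$$
\mathcal R=(1+o(1))\frac{\mu+4\pi^2(cr-1)^2}{2\sqrt{cr}\;s_*}\ge1-o(1),
$$

and $\sqrt{cr}$ asymptotically minimizes (10). This forces $\sqrt{cr}/c_*\to1$, as we check along subsequences:

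- If $\mu\to0$, it follows from $(cr-1)^2\lesssim\mu$.
- If $\mu$ has a finite positive limit, it follows from uniqueness of the minimizer.
- If $\mu\to\infty$, rescale by $\mu^{1/4}$. The limiting function $(1+4\pi^2z^4)/(2z)$ has a unique minimizer.

This proves (14).

By (13), $\mathcal R\le s_{cr}/s_*$ for some $k>0$. Hence (14) gives $s_{cr}/s_*\to1$ and $\beta/\beta_*\to1$. It also shows that $G+\mu-2s_{cr}r\ge-o(\mu)$ uniformly in $k>0$. Where $|r/c_*-1|\ge\delta$, this quantity is eventually at least a fixed positive multiple of $\mu$. Equation (13) now gives (12). ∎

A diamond pattern is a standing wave, with equal spectral weight at $k$ and $-k$. Equation (12) excludes it and selects one family of stripes, inclined at $\arctan(1/c_*)$ to the axis.

The ratio of shear stress to axial stress is $\tau/\sigma=s/p$. For small $\mu$ we have $s_*\sim\mu/2$, and the stripes lie at $45^\circ$. At fixed $L/R$, the hypotheses reduce to $\kappa^{-1/2}\ll\mu\ll\kappa$, that is,

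$$
(h/R)^{3/2}\ll\tau/\sigma\ll(h/R)^{1/4}.
$$

Throughout this range the pattern is diagonal although $P/P_{cr0}\to1$. This proves and quantifies the shear sensitivity observed by Lu et al. (2025). For $R/h=400$, $L/R=1$, $\nu=0.3$ and $\Sigma=0.8155$, the formulas give $k_s\approx18.5$ and $N_*\approx16.5$. Their Galerkin values are $19.85$ and $17$.

### 3.2. Buckling under torsion with arbitrary axial load

Let $a=\kappa/\mu=1/[2(1-\Sigma)]$, and define

$$
C(a)=\inf_{b>0,\ W\in H_0^2}\frac{\|b^2W+ab^{-2}W''\|^2+\|W'\|^2}{2b\int k|\hat W|^2dk}, \tag{16}
$$

again over positive denominators. This is the quotient of the classical semi-membrane approximation. We show that it is uniformly accurate, even as $\Sigma\to1$ or $\Sigma\to-\infty$, and that it varies little with the load.

**Theorem 2.** *If $\mu\to\infty$ and $\omega\ll(\mu+\kappa^2/\mu)^{1/4}$, then $s_{cr}=(C(a)+o(1))\mu^{3/4}$, uniformly in $a$. Equivalently,*

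$$
T_{cr}=(C(a)+o(1))\left(\frac{2\pi DR^5}{L^2}\right)^{1/4}(P_{cr0}-P)^{3/4}. \tag{17}
$$

*The function $C$ extends continuously to $[0,\infty]$ and satisfies*

$$
2<C(a)<2.7,\qquad C(0)=\sqrt{2\pi},\qquad C(\infty)=\tfrac23(12\pi^2)^{1/4}.
$$

The condition on $\omega$ says that there are many circumferential waves. It is automatic at fixed $L/R$.

*Proof.* Consider a sequence with $a\to a_0\in[0,\infty]$. If $a_0=\infty$, Theorem 1 applies, and (11) gives $s_{cr}/\mu^{3/4}\to\frac23(12\pi^2)^{1/4}$.

Let $a_0<\infty$ and write $\beta=b\mu^{1/4}$. The spacing of the allowed values of $b$ tends to zero. If $b\to b_0>0$, then $q/\sqrt\mu\to b_0^2-a_0k^2/b_0^2$ pointwise, with a polynomial bound. Choose $\hat W=(1+k^2/\beta^2)^2\hat\phi$ in Lemma 1. By density of $C_c^\infty$ in $H_0^2$, we obtain $\limsup s_{cr}/\mu^{3/4}\le C(a_0)$.

Conversely, normalize a critical mode by $\|W'\|=1$. Equations (3) and (4) give

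$$
1+\mu^{-1}\int q^2|\hat W|^2dk\lesssim b\int k|\hat W|^2dk\le b\|W\|\le b/\pi .
$$

Since $q^2\ge\beta^4-2\kappa k^2$, we also have $b^4\|W\|^2\lesssim b\|W\|\lesssim b^2\|W\|^2$. Thus $b\asymp1$.

Along a subsequence, $b\to b_0$, and $W$ converges weakly in $H_0^1$ and strongly in $L^2$. The transforms converge pointwise, and $\int k|\hat W|^2dk$ converges to a positive limit. Fatou's lemma gives $\liminf s_{cr}/\mu^{3/4}\ge C(a_0)$. Here, if $a_0>0$, the limit extended by zero lies in $H^2(\mathbb R)$, so it is admissible in (16). If $a_0=0$, we use density of $H_0^2$ in $H_0^1$.

To prove continuity, take positive $a_n\to a_0$ and $\omega=1$. Choose $\mu_n\to\infty$ so fast that, for $\kappa_n=a_n\mu_n$, the ratio $s_{cr}/\mu_n^{3/4}$ is within $1/n$ of $C(a_n)$. The convergence just proved gives $C(a_n)\to C(a_0)$. Uniformity follows from compactness of $[0,\infty]$.

Finally, let $a=0$, $\|W\|=1$ and $m_1=\int k|\hat W|^2dk$. Then $\|W'\|^2\ge m_1^2+\pi^2$, with equality for multiples of $e^{im_1x}\sin\pi x$. Minimizing $(b^4+m_1^2+\pi^2)/(2bm_1)$ gives $\sqrt{2\pi}$. The bounds on $C$ are proved in Appendix A.1. ∎

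Let $T_{cr0}$ be the critical torque under pure torsion. In the thin limit, (17) gives $1-\Sigma\asymp(T/T_{cr0})^{4/3}$ along the entire interaction curve. Neither the linear rule nor the parabolic rule has this exponent. **Table 1** rescales values reported by Lu et al. (2025). They approach $\sqrt{2\pi}\approx2.51$ as the tension increases.

**Table 1.** Critical torques from Fig. 9 of Lu et al. (2025), for $R/h=400$, $L/R=1$ and $\nu=0.3$.

| $\Sigma$ | 0.5 | 0.25 | 0 | −2 | −4 | −8 |
|---|---|---|---|---|---|---|
| $k_s^{cr}$ | 45.13 | 62.68 | 79.27 | 197.71 | 301.31 | 483.98 |
| $\pi^2k_s^{cr}/\mu^{3/4}$ | 2.03 | 2.08 | 2.12 | 2.32 | 2.41 | 2.49 |

### 3.3. Post-buckling under torsion with pre-tension/compression

By Theorem 2, the critical torque changes little when the preload passes through zero. The Maxwell torque behaves very differently.

**Theorem 3.** *(i) For every shell and every $t>0$, we have $s_M\ge\sqrt{2\pi}\,t^{3/4}$.*

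*(ii) There is an absolute constant $K$ such that, if $\kappa\ge K$, $\omega\le\kappa^{1/4}$ and $t_+=\max(t,0)\le\kappa$, then*

$$
s_M\le K\big(\kappa^{2/3}+\kappa^{1/2}t_+^{1/4}\big).
$$

*(iii) For fixed $L/R$ and $\Sigma$, as $h/R\to0$,*

$$
\frac{s_M}{s_{cr}}=O\big((h/R)^{1/12}\big)\quad(0\le\Sigma<1),\qquad
\liminf\frac{s_M}{s_{cr}}\ge0.92\left(\frac{|\Sigma|}{1+|\Sigma|}\right)^{3/4}\quad(\Sigma<0).
$$

*Proof.* (i) Expand $w=\bar w+\sum_{N\ge1}\operatorname{Re}(W_Ne^{-i\beta y})$, where $\beta=N\omega$. Complete the square:

$$
tw_x^2+2sw_xw_y=t(w_x+sw_y/t)^2-s^2w_y^2/t .
$$

Using $\langle(\nabla^2w)^2\rangle\ge\langle w_{yy}^2\rangle$ and $\mathcal W\ge\varepsilon_y^2$, we obtain

$$
\Pi\ge\frac14\sum_N\int_0^1\Big[t(|W_N|')^2+\Big(\beta^4-\frac{s^2\beta^2}t\Big)|W_N|^2\Big]dx+\frac12\int_0^1(t\bar w'^2+\bar\varepsilon_y^2)\,dx . \tag{18}
$$

Since $\pi^2t+\beta^4\ge2\pi\sqrt t\,\beta^2$, Poincaré's inequality gives $\Pi\ge0$ whenever $s^2\le2\pi t^{3/2}$.

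(ii) We choose a parabolic waist to cancel the first term of (8), and refine the wrinkles toward the clamps.

Let $\kappa^{-1/4}\le\theta\le1$ and $B=(\kappa\theta)^{1/3}$. Then $B\ge\kappa^{1/4}\ge\omega$ and $B\theta\ge1$. Choose $\beta_0\in\omega\mathbb N\cap[B,2B]$, and put $\beta_j=2^j\beta_0$ and $d=x(1-x)$.

Take a smooth $\chi_0$ supported in $(1/16,1)$ with $\sum_{j\ge0}\chi_0(4^jd)^2=1$ for $0<d\le1/4$. Take also a smooth cutoff $\chi$ that vanishes on $[0,1]$ and equals 1 on $[2,\infty)$. In (7), set

$$
A_j=\frac{\kappa\theta\sqrt{2d}}{\beta_j}\,\chi(B^2d)\,\chi_0(4^jd),\qquad\text{so that}\qquad \bar w=\tfrac12\kappa\theta^2d\,\chi(B^2d)^2 .
$$

Only finitely many amplitudes are nonzero, and at most two consecutive ones overlap. On the support of $A_j$,

$$
d\ge B^{-2},\qquad \beta_j\asymp Bd^{-1/2},\qquad |A_j^{(n)}|\lesssim B^2d^{1-n}\quad(n=0,1,2).
$$

Every nonzero frequency in (8) is also comparable to $Bd^{-1/2}$. Since $\kappa\theta=B^3$ and $\kappa\le B^4$, all terms of (8) except the first are $O(B^4)$. The same bound holds for $\nabla^2w-\bar w''$.

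Where $d\ge2B^{-2}$, we have $\bar w''=-\kappa\theta^2=O(B^3)$, and the first term of (8) vanishes. The remaining set has length $O(B^{-2})$. There $|f|\lesssim1$ and $|\bar w''|\lesssim B^5$. Therefore

$$
\langle(\nabla^2w)^2+\mathcal W\rangle\lesssim B^8 .
$$

By (9), $\langle w_x^2\rangle\lesssim\theta^2B^6+B^4\lesssim\theta^2B^6$. For large $B$, (9) also gives $-\langle w_xw_y\rangle\ge\kappa^2\theta^3/7=\theta B^6/7$. Hence $\Pi\le O(B^8+t_+\theta^2B^6)-s\theta B^6/7$, and

$$
s_M\lesssim\kappa^{2/3}\theta^{-1/3}+t_+\theta . \tag{19}
$$

Take $\theta=1$ if $t_+\le\kappa^{2/3}$, and $\theta=\kappa^{1/2}t_+^{-3/4}$ otherwise.

(iii) Combine (i) and (ii) with Theorem 2, noting that $\sqrt{2\pi}/2.7>0.92$. ∎

Under pure torsion, the shell thus has globally stable buckled equilibria at shear stresses of order $E(h/R)^{4/3}$. The critical stress has the larger order $E(h/R)^{5/4}$.

The collapse of $s_M/s_{cr}$ does not depend on steep deformations. The physical slopes in the construction are $O(\omega\theta)$. With $\theta=\kappa^{-1/8}$ they tend to zero, and (19) still gives $s_M/s_{cr}\to0$.

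### 3.4. Post-buckling path under strong pre-tension

Consider finite families $\mathcal F=\{(z_j,U_j)\}$, with $z_j>0$ and real $U_j\in H_0^1(0,1)$. The *density* of a family is $\rho=\sum_jU_j^2$. For $S>0$, define

$$
\mathcal E_S(\mathcal F)=\sum_j\int_0^1\Big[\frac{U_j'^2}{z_j}+(z_j-S^2)U_j^2\Big]dx+\frac12\|\rho'\|^2,\qquad e(S)=\inf\mathcal E_S . \tag{20}
$$

The infimum is finite by Poincaré's inequality. For $\eta\ge0$, let $J=\sqrt{1+\eta\sin^2\vartheta}$ and

$$
I_0=\int_0^\pi J\,d\vartheta,\qquad I_1=\int_0^\pi\frac{\cos^2\vartheta}J\,d\vartheta,\qquad I_2=\int_0^\pi J\sin^2\vartheta\,d\vartheta .
$$

**Theorem 4.** *(i) The densities of all minimizing sequences of (20) converge in $H_0^1$ to one function $\rho_S$. The function $\Psi(S)=2S\int_0^1\rho_S\,dx$ is locally Lipschitz. It vanishes for $S\le\sqrt{2\pi}$, is strictly increasing thereafter, and satisfies $\Psi\sim S^3/6$ as $S\to\infty$.*

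*(ii) Suppose $\kappa\ll t\ll\kappa^2$, $\omega\ll t^{1/4}$ and $s=St^{3/4}$ with $S$ fixed. Then every sequence of global minimizers of $\Pi$ satisfies*

$$
\frac{\Pi}{\kappa^2}\to e(S),\qquad \frac{\sqrt t}{\kappa}\,\bar w\to\rho_S\ \text{ uniformly},\qquad \frac{t^{3/4}\varphi}{\omega^3}\to\Psi(S).
$$

*(iii) For $0\le\eta\le3$, a single harmonic minimizes (20), and the path is*

$$
z=I_0\sqrt{I_1/I_2},\qquad S^2=z+\frac{I_0^2}z,\qquad \Psi=\frac{S\eta I_2}{zI_0}. \tag{21}
$$

At fixed $L/R$, the conditions in (ii) mean that the tension is large compared with $P_{cr0}$ while the axial strain remains small.

*Proof.* (i) Join two families and divide their amplitudes by $\sqrt2$. The resulting energy is the mean of their energies minus $\frac18\|\rho_1'-\rho_2'\|^2$. Minimizing densities therefore form a Cauchy sequence with a common limit $\rho_S$, and

$$
\mathcal E_S(\mathcal F)\ge e(S)+\tfrac14\|\rho'-\rho_S'\|^2. \tag{22}
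$$

Apply (22) at $S_2$ to a minimizing sequence for $S_1$. This gives

$$
e(S_2)+\tfrac14\|\rho_{S_1}'-\rho_{S_2}'\|^2\le e(S_1)-(S_2^2-S_1^2)\int\rho_{S_1}. \tag{23}
$$

Adding the inequality with $S_1,S_2$ exchanged yields

$$
\tfrac12\|\rho_{S_1}'-\rho_{S_2}'\|^2\le(S_2^2-S_1^2)\int(\rho_{S_2}-\rho_{S_1}).
$$

Thus $\int\rho_S$ is nondecreasing and Lipschitz in $S^2$. By (23), $e'=-\Psi$.

Since $\pi^2/z+z\ge2\pi$, we have $\rho_S=0$ for $S^2\le2\pi$. For larger $S$, a small multiple of $\sin\pi x$ with $z=\pi$ has negative energy. Hence $\rho_S\ne0$, and $\Psi$ increases strictly.

For large $S$, put $\rho_\infty=x(1-x)/2$. Dropping nonnegative terms gives

$$
S^{-4}\mathcal E_S\ge-\tfrac1{24}+\tfrac12\|(S^{-2}\rho-\rho_\infty)'\|^2 .
$$

The families $\{(1,SU)\}$, with $U\in C_c^\infty$ and $U^2$ close to $\rho_\infty$ in $H^1$, show that $e/S^4\to-1/24$. Therefore $\rho_S/S^2\to\rho_\infty$ and $\Psi\sim S^3/6$.

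(ii) *Upper bound.* By approximation, it suffices to consider a family with distinct $z_j$ and $U_j\in C_c^\infty$. In (7), choose

$$
\theta=s/t,\qquad \beta_j^2/\sqrt t\to z_j,\qquad A_j=\frac{2\kappa U_j}{\beta_jt^{1/4}},\qquad\text{so that}\qquad \bar w=\frac{\kappa\rho}{\sqrt t}.
$$

All nonzero frequencies in (8) are of order $t^{1/4}$, and $t\to\infty$. Each term of (8) is therefore $O(\kappa^2/t)$, so $\langle\mathcal W\rangle\ll\kappa^2$. By (9), $\nabla^2w=f_{yy}+o(\kappa)$ and $w_x+\theta w_y=\bar w'+\dot f$. Substitution gives $\Pi/\kappa^2\to\mathcal E_S(\mathcal F)$. Hence $\limsup\min\Pi/\kappa^2\le e(S)$.

*Lower bound.* For a minimizer, put

$$
z_N=\frac{\beta^2}{\sqrt t},\qquad U_N=\frac{\beta t^{1/4}|W_N|}{2\kappa},\qquad \rho=\sum_NU_N^2,\qquad g=\frac{\sqrt t\,\bar w}\kappa .
$$

Then $\bar\varepsilon_y=\kappa^2(\rho-g)/\sqrt t$, and (18) becomes

$$
0\ge\frac\Pi{\kappa^2}\ge\sum_N\int\Big[\frac{U_N'^2}{z_N}+z_NU_N^2\Big]-S^2\int\rho+\frac12\|g'\|^2+\frac{\kappa^2}{2t}\|\rho-g\|^2 .
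$$

Because $\int\rho\le\|g'\|+\|\rho-g\|$, each term is bounded. In particular, $\|\rho-g\|\to0$.

To compare $g'$ with $\rho'$, we smooth both functions. Let a superscript $\delta$ denote affine compression onto $(\delta,1-\delta)$, extension by zero, and convolution with a nonnegative mollifier of radius $\delta$. Set $V_N=[(U_N^2)^\delta]^{1/2}$. The Cauchy–Schwarz inequality gives

$$
\|V_N'\|^2\le\frac{\|U_N'\|^2}{1-2\delta},\qquad \|(g^\delta)'\|^2\le\frac{\|g'\|^2}{1-2\delta},
$$

and $\|V_N\|^2=(1-2\delta)\|U_N\|^2$. The family $\{(z_N,V_N)\}$ has density $\rho^\delta$. For fixed $\delta$, we have $\rho^\delta-g^\delta\to0$ in $H^1$, and the densities of finite truncations converge in $H^1$. Thus (22) yields

$$
e(S)+\tfrac14\|(g^\delta-\rho_S)'\|^2\le\Pi/\kappa^2+O(\delta)+o(1).
$$

Also $\sup|g-g^\delta|=O(\sqrt\delta)$. Letting $\delta\to0$ and using the upper bound proves the first two limits.

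Finally, the minimizer for $S$ has energy $\Pi-(S'-S)t^{3/4}\psi$ at any other load $S'$. Hence $t^{3/4}\psi/\kappa^2$ is bounded, and each of its limit points $\ell$ satisfies $e(S')\le e(S)-(S'-S)\ell$. Therefore $\ell=-e'(S)=\Psi(S)$, and (6) gives the third limit.

Part (iii) is proved in Appendix A.2. ∎

By Theorem 2, $s_{cr}\sim\sqrt{2\pi}\,t^{3/4}$ in this regime. The limiting path therefore starts at the critical torque and has no jump at any load. Expanding (21) at $\eta=0$ gives its initial slope:

$$
S=\sqrt{2\pi}+\frac\pi4\Psi+O(\Psi^2),\qquad z=\pi+O(\Psi^2).
$$

At $\eta=3$, tabulated elliptic integrals give $(I_0,I_1,I_2)\approx(4.844,1.261,2.809)$. The closed form thus holds up to about $1.29\,T_{cr}$. Over this range, the asymptotically optimal wavenumber $\sqrt z\,t^{1/4}/\omega$ ends less than 2% above its initial value. This is consistent with the constant wavenumber reported by Lu et al. (2025).

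For large $S$, the path approaches $\varphi=\frac16\big(LT/(R^2|P|)\big)^3$. This agrees with the small-angle limit of the taut-line geometry of Dong et al. (2023). Theorem 4 therefore connects the onset of buckling to the fully developed tension field.

## 4. Conclusions

We have established the following laws for clamped Donnell cylinders under torsion and axial load.

- Near pure compression, the interaction curve is given by (11). The critical mode is diagonal once $\tau/\sigma\gg(h/R)^{3/2}$, with explicit angle and wavenumber.
- For large load margin $\mu$, the critical torque obeys (17) uniformly over compression and tension. Its prefactor lies between 2 and 2.7, and both endpoint values are explicit.
- At fixed $P/P_{cr0}$, the ratio of the Maxwell torque to the critical torque vanishes in the thin limit exactly when $P\ge0$.
- Under strong pre-tension, all global minimizers follow one continuous increasing torque–twist curve in the limit. Its initial part is (21), and it tends to a cubic law.

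These results concern perfect shells with a uniform pre-buckling state. We do not claim that the exponents $3/2$ and $1/12$ are optimal. The constant in Theorem 3(ii) has not been optimized, so that bound gives no numerical prediction at moderate $R/h$. Theorems 3 and 4 describe states of least energy, whereas an experiment may follow a metastable branch.

## Appendix. Two explicit calculations

### A.1. Bounds on $C(a)$

Normalize $\|W\|=1$ and write $m_j=\int k^j|\hat W|^2dk$. The quotient in (16) is

$$
Q=\frac{b^4-2am_2+a^2m_4/b^4+m_2}{2bm_1}.
$$

*Lower bound.* Put $X=m_2/\sqrt{m_4}$ and $Y=m_1/\sqrt{m_2}$, both in $(0,1)$. Minimizing over $a$ and then $b$ gives

$$
Q^4\ge\frac{16}{27}\,\frac{m_2(1-X^2)}{Y^4}.
$$

For any $g\in H_0^1$ and real $k_0$, Poincaré's inequality reads $\|(k-k_0)\hat g\|\ge\pi\|\hat g\|$. Apply it first to $\hat W$ with $k_0=m_1$. Apply it next to $(k+k_0)\hat W$ with $k_0=\sqrt{m_4/m_2}$. The results are

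$$
m_2(1-Y^2)\ge\pi^2,\qquad m_2(1-X^2)\ge\pi^2X^2(1+2XY+X^2).
$$

We show that $m_2(1-X^2)\ge2.75\pi^2Y^4$. If $X^2\ge0.8Y^2$, this follows from the second inequality, since $0.8(1.8+2\sqrt{0.8})>2.75$. Otherwise it follows from the first, provided that $1-0.8z\ge2.75z^2(1-z)$ for $z=Y^2$. The difference between these two sides is

$$
2.75(z-0.8)^2(z+0.6)+0.08(z-0.7).
$$

This is positive for $z\ge0.7$. For $z<0.7$, its first term is at least $0.165(0.8-z)$, so it is again positive. Hence $C^4\ge44\pi^2/27>16$.

*Upper bound.* Take $W\propto e^{im_1x}\sin^2\pi x$ and put $v_0=4\pi^2/3$. Write $m_2=v_0m$ and $b^4=v_0B$. Then $m_1^2=v_0(m-1)$ and $m_4=v_0^2(m^2+4m-2)$, so

$$
\frac Q{v_0^{1/4}}=\frac{B-2am+a^2(m^2+4m-2)/B+m}{2B^{1/4}\sqrt{m-1}}.
$$

For $a\le6/19$, the choice $m=3$, $B=1$ gives $(4-6a+19a^2)/(2\sqrt2)\le\sqrt2$. For $a\ge6/19$, the choice $m=12a$, $B=am$ gives

$$
\frac{Q^2}{\sqrt{v_0}}=\frac8{3\sqrt3}\,\frac{(m-1/8)^2}{m(m-1)}.
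$$

This decreases in $m$ and is below 2 at $m=72/19$. Thus $C\le\sqrt2\,v_0^{1/4}<2.7$.

### A.2. The single-harmonic path

Let $0<\eta\le3$, and take $z,S$ from (21). Define $U$ parametrically by

$$
U=\sqrt{\frac\eta{2z}}\,\sin\vartheta,\qquad x=\frac1{I_0}\int_0^\vartheta J\,d\vartheta',\qquad 0\le\vartheta\le\pi .
$$

With $\rho=U^2$, direct calculation gives

$$
V:=-\frac{U''}U=\frac{I_0^2(1+\eta)}{J^4},\qquad S^2+\rho''=z+\frac Vz,\qquad \|U'\|=z\|U\|,\qquad \int\rho=\frac{\eta I_2}{2zI_0}.
$$

It suffices to prove that, for all $\tilde z>0$ and real $\phi\in C_c^\infty(0,1)$,

$$
\int\Big[\frac{\phi'^2}{\tilde z}+(\tilde z-S^2-\rho'')\phi^2\Big]dx\ge0 . \tag{A1}
$$

Indeed, any family with density $\tilde\rho$ then has $\mathcal E_S\ge-\int\rho'\tilde\rho'+\frac12\|\tilde\rho'\|^2\ge-\frac12\|\rho'\|^2$. Equality holds for $\{(z,U)\}$. Hence $\rho_S=U^2$, which gives (21).

Put $\tilde z=z(1+\delta)$, $\phi=U\chi$ and $\Gamma(x)=\int_0^x(V-z^2)U^2$. After integration by parts, $\tilde z$ times the left side of (A1) equals

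$$
\int\big(U^2\chi'^2+2\delta\Gamma\chi\chi'+z^2\delta^2U^2\chi^2\big)dx .
$$

This is nonnegative if $|\Gamma|\le zU^2$.

By symmetry and $\|U'\|=z\|U\|$, the function $\Gamma$ is odd about $x=1/2$. Since $V$ decreases on $[0,1/2]$, we have $\Gamma\ge0$ there. It remains to show that $\Gamma'\le(zU^2)'$ on this interval. With $\zeta=z/I_0$, this inequality reads

$$
\Big(\frac{1+\eta}{J^3}-\zeta^2J\Big)\tan\vartheta\le2\zeta . \tag{A2}
$$

Jensen's inequality gives $I_1\ge\frac\pi2(1+\eta/4)^{-1/2}$ and $I_2\le\frac\pi2(1+3\eta/4)^{1/2}$. Hence $\zeta^2\ge(1+\eta/2)^{-1}$. Since $(1+\eta)(1+\eta/2)\le(1+3\eta/4)^2$, the left side of (A2) is positive only when $\sin^2\vartheta<3/4$.

For $\eta\le3$, the function $\tan\vartheta/J^3$ is nondecreasing, because its derivative has the sign of $1-2\eta\sin^2\vartheta+3\eta\sin^4\vartheta\ge0$. The left side of (A2) is therefore at most

$$
\frac{\sqrt3\,(1+\eta)}{(1+3\eta/4)^{3/2}}\le\frac2{\sqrt{1+\eta/2}}\le2\zeta,
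$$

where we also used $3(1+\eta)\le4(1+3\eta/4)$. This proves (A2) and completes the proof of Theorem 4. ∎
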